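\documentclass[prd,twocolumn,floatfix,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm,booktabs,slashed}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Cutoff-Independent Constraints on the Radiative Decays $\eta_c\to\gamma\rho^0$, $\gamma\omega$ and $\gamma\phi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charmed-meson loops with an adjustable cutoff were recently used to predict $\B(\eta_c\to\gamma\omega)=(1.1\sim3.8)\times10^{-4}$ and $R_{12}=\B(\eta_c\to\gamma\rho^0)/\B(\eta_c\to\gamma\omega)\simeq0.6$. We constrain these decays without a hadronic model. The departure of $R_{12}$ from 9 is governed by photon emission from the charm quark, which we bound in two independent ways at leading order in nonrelativistic QCD. An energy-weighted sum rule, in which $\alpha_s$, $m_c$ and the wave function cancel, gives $|\sqrt{\B(\gamma\omega)}-\sqrt{\B(\gamma\rho^0)}/3|\le1.5\times10^{-3}$. A factorization relation to $\chi_{c2}$ decays gives a comparable limit. The loop prediction exceeds the sum rule by a factor of $29\sim95$ in rate. With flavor SU(3) and the central value of the BESIII result for $\eta_c\to\gamma\phi$, we find $\B(\gamma\rho^0)=(2.2\sim8.4)\times10^{-5}$, $\B(\gamma\omega)\le2.1\times10^{-5}$ and $R_{12}\ge4$. The reversed ordering of the $\rho^0$ and $\omega$ channels can be tested with existing $J/\psi$ data.
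\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:intro}

The $\eta_c$ lies below every other charmonium, so its strong and electromagnetic decays require the $c\bar c$ pair to annihilate. Inclusive annihilation rates can be computed in nonrelativistic QCD (NRQCD)~\cite{BBL}. Exclusive rates are harder, because they depend on hadronization. The decays $\eta_c\to\gamma\V$, with $\V=(\rho^0,\omega,\phi)$, are among the simplest exclusive cases, since each has one hadron in the final state and one amplitude.

Gao, Zhang and Chao~\cite{Gao} calculated these decays by treating $\V$ as a nonrelativistic quark pair, and obtained branching fractions of $10^{-7}\sim10^{-6}$. Hao {\it et al.}~\cite{Hao} found a similar value for $\gamma\phi$. The BESIII Collaboration has since observed $\eta_c\to\gamma\phi$ in $J/\psi\to\gamma\gamma\phi$~\cite{BESphi}, at a rate well above these estimates. We know of no measurement of the other two channels.

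The latest calculation is that of Qi, Wu and Chen~\cite{QWC}, who model the long-distance dynamics by charmed-meson loops. Their rates depend steeply on a cutoff parameter, which we call $\alpha_\Lambda$. The $\eta_c\to\V\V$ data give $\alpha_\Lambda=1.4\sim1.6$, and they raise it to $2.5\sim3.0$ for the radiative modes by analogy with the $\chi_{c1}$. They find that $\gamma\omega$ is the largest channel. The $\gamma\phi$ measurement is not used in their analysis. Table~\ref{Tab:status} collects these results.

\begin{table*}[t]
\renewcommand{\arraystretch}{1.4}
\caption{Branching fractions of $\eta_c\to\gamma\V$ in units of $10^{-5}$, and the ratio $R_{12}$ of the first two. The last row is for central inputs. Its uncertainties are discussed in Sec.~\ref{Sec:BR}.}
\label{Tab:status}
\begin{tabular}{lcccc}
\toprule
 & $\gamma\rho^0$ & $\gamma\omega$ & $\gamma\phi$ & $R_{12}$\\
\midrule
Nonrelativistic $\V$, QCD+QED~\cite{Gao} & $0.45$ & $0.050$ & $0.040$ & $9$\\
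Meson loops~\cite{QWC} & $0.67\times10\sim2.27\times10$ & $11.4\sim37.7$ & $0.78\sim2.54$ & $0.57\sim0.63$\\
Experiment, Eq.~\eqref{Eq:phiexp} & -- & -- & $0.92^{+0.27}_{-0.34}$ & --\\
Present & $2.2\sim8.4$ & $\le2.1$ & input & $\ge4$\\
\bottomrule
\end{tabular}
\end{table*}

Here we remove the cutoff from the problem. The photon couples either to a light quark or to the charm quark. Kivel and Vanderhaeghen~\cite{KV} used this separation for $\chi_{cJ}\to\gamma\V$, noted that the light-quark term alone gives $\gamma\rho^0:\gamma\omega=9:1$, and derived the leading charm terms for those decays. For the $\eta_c$ we take the light-quark term, with all its long-distance content, from experiment. We then bound the charm term. Bounding an exclusive amplitude by a calculable inclusive sum is an idea familiar from semileptonic $B$ decays~\cite{BSUV}. To our knowledge, the sum rule in Eq.~\eqref{Eq:sumrule}, the $\eta_c$ formula in Eq.~\eqref{Eq:fac} and the resulting constraints are new.

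Section~\ref{Sec:theory} derives the two bounds. Section~\ref{Sec:num} evaluates them, confronts them with the loop model and gives the branching fractions, and Sec.~\ref{Sec:sum} summarizes. The appendices contain the exclusive amplitudes and a discussion of higher orders.

\section{The radiative decays of the $\eta_c$ and the charm current}
\label{Sec:theory}

\subsection{Flavor decomposition}

We write the electromagnetic current as $J^\mu=J^\mu_\ell+J^\mu_c$, with
\begin{equation}
J_\ell^\mu=\sum_{q=u,d,s}Q_q\,\bar q\gamma^\mu q,\qquad J_c^\mu=Q_c\,\bar c\gamma^\mu c .
\end{equation}
Lorentz invariance and parity leave one coupling per channel,
\begin{eqnarray}
\langle\V(p,e)|J^\mu|\eta_c(P)\rangle&=&g_\V\,\varepsilon^{\mu\nu\rho\sigma}e^*_\nu P_\rho p_\sigma,\nonumber\\
\Gamma(\eta_c\to\gamma\V)&=&\alpha\,|g_\V|^2\,(x_\V M/2)^3 .
\end{eqnarray}
Here $M$ is the $\eta_c$ mass, $\alpha$ is the fine-structure constant, and $x_\V=2E_\gamma/M=1-m_\V^2/M^2$. Numerically, $x_\rho=0.933$, $x_\omega=0.931$ and $x_\phi=0.883$.

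Let $\B_\V=\B(\eta_c\to\gamma\V)$ and $a_\V=g_\V[\alpha(x_\omega M/2)^3/\Gamma_{\eta_c}]^{1/2}$. Neglecting the $0.4\%$ difference between $x_\rho^3$ and $x_\omega^3$, we have
\begin{equation}
\B_\rho=|a_\rho|^2,\quad \B_\omega=|a_\omega|^2,\quad \B_\phi=\kappa|a_\phi|^2,
\end{equation}
where $\kappa=(x_\phi/x_\omega)^3=0.853$.

The $\eta_c$ and $J_c$ are flavor singlets. The current $J_\ell$ is a pure octet, because $Q_u+Q_d+Q_s=0$. In the SU(3) limit the matrix elements of $J_\ell$ and $J_c$ are therefore proportional to ${\rm Tr}(Q\V)$ and ${\rm Tr}\,\V$, where $Q$ is the light-quark charge matrix. For ideal mixing this gives
\begin{equation}
a_\rho=L,\quad a_\omega=\frac L3+C,\quad a_\phi=-\frac{\sqrt2}{3}\,\xi L+\frac{C}{\sqrt2}.
\label{Eq:flavor}
\end{equation}
The complex numbers $L$ and $C$ come from $J_\ell$ and $J_c$, respectively. The symmetry limit is $\xi=1$, and we keep a real $\xi$ to monitor SU(3) breaking. The higher-order process $\eta_c\to\gamma\gamma^*\to\gamma\V$ is also proportional to ${\rm Tr}(Q\V)$ and is absorbed in $L$.

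The first two relations also follow from isospin and the Okubo-Zweig-Iizuka (OZI) rule for the light quarks. A correction to them must thus break both SU(3) and that rule. They imply, for any phases,
\begin{equation}
\Big|\sqrt{\B_\omega}-\tfrac13\sqrt{\B_\rho}\Big|\le|C| .
\label{Eq:triangle}
\end{equation}

\subsection{Sum rule for the charm current}
\label{Sec:SR}

Let $\Gamma_c(\gamma X)$ be the width for $\eta_c\to\gamma X$ computed with $J_c$ alone, where $X$ is any hadronic state. We define the energy-weighted sum
\begin{equation}
\mathcal S=\frac1{\Gamma_{\eta_c}}\sum_X x_X\,\Gamma_c(\gamma X),\qquad x_X=1-\frac{M_X^2}{M^2}.
\end{equation}
Every term is nonnegative. Keeping only $X=\omega$ and $\phi$, and using Eq.~\eqref{Eq:flavor}, we obtain
\begin{equation}
\Big(x_\omega+\frac\kappa2\,x_\phi\Big)|C|^2=1.308\,|C|^2\le\mathcal S .
\label{Eq:pos}
\end{equation}
This step is independent of how the mesons are formed. It includes any contribution of virtual charmed mesons.

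The sum $\mathcal S$ is an inclusive annihilation rate, to which NRQCD factorization~\cite{BBL} applies. No charmonium can appear in $X$, and the charm mass prevents collinear photon singularities. The corresponding sum for $J_\ell$ involves nonperturbative photon fragmentation, so $L$ cannot be bounded in this way.

At leading order in the quark velocity $v$, the pair is a color-singlet ${}^1S_0$ state at threshold. Consider a diagram with $n$ vector vertices on the charm line, and the diagram with their order reversed. By charge conjugation they differ, apart from color, by a factor $(-1)^n$ for a $C$-even pair and $(-1)^{n+1}$ for a $C$-odd pair. With one photon attached, there are three cases to examine.
\begin{itemize}
\item With one gluon, the color trace vanishes.
\item With two gluons, real or virtual, the color factor $\delta^{ab}/2$ is symmetric and $n=3$. The diagrams cancel in pairs.
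\item With three gluons, $n=4$ and the pairs add. Each diagram carries the color factor $\frac12{\rm Tr}(T^aT^bT^c+T^cT^bT^a)=d^{abc}/4$.
\end{itemize}
The leading process is thus $\eta_c\to\gamma ggg$, and diagrams with gluon self-interactions drop out. The same color factor arises in $J/\psi\to ggg$~\cite{AP}. Hence
\begin{eqnarray}
\mathcal M(\eta_c\to\gamma ggg)&=&eQ_c\,g_s^3\,\frac{d^{abc}}{4\sqrt{N_c}}\,\mathcal A_4,\nonumber\\
\mathcal M(J/\psi\to ggg)&=&g_s^3\,\frac{d^{abc}}{4\sqrt{N_c}}\,\mathcal A_3,
\label{Eq:abelian}
\end{eqnarray}
where $\mathcal A_4$ and $\mathcal A_3$ are the QED amplitudes for ${}^1S_0\to4\gamma$ and ${}^3S_1\to3\gamma$ with unit charge.

The phase-space integrals of these amplitudes are known from positronium. Its lowest-order ground-state widths are $\Gamma_{3\gamma}=c_3m_e\alpha^6$~\cite{OP} and $\Gamma_{4\gamma}=c_4m_e\alpha^7$~\cite{Ps4}, with
\begin{equation}
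c_3=\frac{2(\pi^2-9)}{9\pi}=0.06151,\qquad c_4=0.01390 .
\end{equation}
The second value is equivalent to $\Gamma_{4\gamma}/\Gamma_{2\gamma}=0.2743(\alpha/\pi)^2$.

Positronium has the radial wave function $|R(0)|^2=m_e^3\alpha^3/2$. For a general $S$-wave state with constituent mass $m$, the widths are therefore $2c_n\alpha^n|R(0)|^2/m^2$. The color sum in Eq.~\eqref{Eq:abelian} is $d^{abc}d^{abc}/(16N_c)=5/18$. For the $\eta_c$ the identical-particle factor changes from $1/4!$ to $1/3!$. We find
\begin{eqnarray}
\Gamma(\eta_c\to\gamma ggg)&=&\frac{20}9\,c_4\,\alpha Q_c^2\,\alpha_s^3\,\frac{|R(0)|^2}{m_c^2},\nonumber\\
\Gamma(J/\psi\to ggg)&=&\frac59\,c_3\,\alpha_s^3\,\frac{|R(0)|^2}{m_c^2}.
\label{Eq:widths}
\end{eqnarray}
The second line is the standard three-gluon width, which checks the normalization. Spin symmetry makes $R(0)$ the same in both lines.

The energy weight needs no further integration. Summed over polarizations, $|\mathcal A_4|^2$ is symmetric in all four momenta, and the fractions $x_i=2E_i/M$ add up to 2. The mean photon fraction is therefore exactly $1/2$. We arrive at
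\begin{equation}
\boxed{\;\mathcal S=K\,\frac{2c_4}{c_3}\,\alpha Q_c^2\,\frac{\Gamma(J/\psi\to ggg)}{\Gamma_{\eta_c}}\;}
\label{Eq:sumrule}
\end{equation}
with $2c_4/c_3=0.452$ and $K=1$ at leading order. The factor $K$ stands for higher orders in $\alpha_s$ and $v$. We have not calculated them, and we assess their size in Appendix~\ref{App:K}.

\subsection{Amplitudes for $\eta_c\to\gamma\V$ and $\chi_{c2}\to\gamma\V$}

A second bound follows from the exclusive amplitude. At leading power in $1/m_c$ and lowest order in $\alpha_s$, the three gluons are collinear to $\V$. Their overlap with the meson is described by one function $\Phi_\V(u)$, defined in Eq.~\eqref{Eq:Phi}, where $u$ is the momentum fraction of one gluon. The same function governs the decay of a $\chi_{c2}$ with spin projection $\pm2$ on the decay axis. In Appendix~\ref{App:amp} we show that
\begin{eqnarray}
\frac{\Gamma_c(\eta_c\to\gamma\V)}{\Gamma(\eta_c\to\gamma\gamma)}&=&\frac{|I_\eta|^2}{2\pi\alpha Q_c^2m_c^4},\nonumber\\
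\frac{\Gamma^{(\pm2)}_c(\chi_{c2}\to\gamma\V)}{\Gamma(\chi_{c2}\to\gamma\gamma)}&=&\frac{|I_\chi|^2}{2\pi\alpha Q_c^2m_c^4},
\label{Eq:fac}
\end{eqnarray}
where
\begin{equation}
I_\eta=\int_0^1\!du\,\frac{\Phi_\V(u)}{1-u},\qquad I_\chi=\int_0^1\!du\,\frac{\Phi_\V(u)}{u(1-u)} .
\label{Eq:I}
\end{equation}

The unknown normalization of $\Phi_\V$ cancels in $r=I_\eta/I_\chi$, which is the mean of $u$ with weight $\Phi_\V/[u(1-u)]$. Thus $0<r<1$ for every $\Phi_\V$ of fixed sign. For the asymptotic shape $\Phi_\V\propto u(1-u)^3$,
\begin{equation}
r=\frac{\int_0^1du\,u(1-u)^2}{\int_0^1du\,(1-u)^2}=\frac14 .
\end{equation}

Equation~\eqref{Eq:flavor} also holds for each helicity amplitude of the $\chi_{c2}$. At $\xi=1$ it gives $C=\frac23(a_\omega+a_\phi/\sqrt2)$, in which $L$ has canceled. One helicity cannot contribute more than the full branching fraction $\B^\chi_\V=\B(\chi_{c2}\to\gamma\V)$. Dividing the two lines of Eq.~\eqref{Eq:fac}, we therefore obtain at leading power
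\begin{equation}
|C|\le\frac{2|r|}3\sqrt{\frac{\B(\eta_c\to\gamma\gamma)}{\B(\chi_{c2}\to\gamma\gamma)}}\left(\sqrt{\B^\chi_\omega}+\sqrt{\frac{\B^\chi_\phi}2}\right).
\label{Eq:excl}
\end{equation}
This bound uses neither the $J/\psi$ width nor the factor $K$.

\section{Numerical results and discussions}
\label{Sec:num}

\subsection{Input values}

From Ref.~\cite{PDG} we take $M=2984.1$~MeV, $\Gamma_{\eta_c}=(30.5\pm0.5)$~MeV, $\Gamma_{J/\psi}=(92.6\pm1.7)$~keV, $\B(J/\psi\to ggg)=(64.1\pm1.0)\%$ and $\B(\chi_{c2}\to\gamma\gamma)=2.9\times10^{-4}$. The limits on the $\chi_{c2}$ decays are $\B^\chi_\omega<6\times10^{-6}$ and $\B^\chi_\phi<8\times10^{-6}$~\cite{BESchi,KV}. BESIII recently obtained $\B(\eta_c\to\gamma\gamma)=(2.28\pm0.19)\times10^{-4}$ and $\B(J/\psi\to\gamma\eta_c)=(2.29\pm0.19)\%$~\cite{BESM1}.

For the product $\B(J/\psi\to\gamma\eta_c)\,\B_\phi$ we use $(2.1\pm0.3^{+0.5}_{-0.7})\times10^{-7}$~\cite{BESphi}.\footnote{This number is quoted from memory, and we were unable to recheck it against the published table. The bounds on $C$ do not use it, and Eqs.~\eqref{Eq:ranges} and \eqref{Eq:R12} are written for an arbitrary $\B_\phi$.} This corresponds to
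\begin{equation}
\B_\phi=\big(9.2^{+2.7}_{-3.4}\big)\times10^{-6}.
\label{Eq:phiexp}
\end{equation}

\subsection{Bounds on the charm amplitude}

Equation~\eqref{Eq:sumrule} gives $\mathcal S=(2.85\pm0.08)K\times10^{-6}$, or an energy-weighted width of $87K$~eV. From Eqs.~\eqref{Eq:triangle} and \eqref{Eq:pos},
\begin{equation}
\boxed{\;\Big|\sqrt{\B_\omega}-\tfrac13\sqrt{\B_\rho}\Big|\le|C|\le1.48\sqrt K\times10^{-3}\;}
\label{Eq:main}
\end{equation}
Reaching this limit would require $\omega$ and $\phi$ to exhaust the sum over all hadronic states. The exclusive relation, Eq.~\eqref{Eq:excl}, gives
\begin{equation}
|C|\le2.63\,|r|\times10^{-3},
\label{Eq:main2}
\end{equation}
which is $0.66\times10^{-3}$ for $r=1/4$. The $\chi_{c2}$ amplitude is sensitive to soft gluons and may have sizable color-octet corrections~\cite{KV}. We therefore adopt the weaker Eq.~\eqref{Eq:main}, with $K=1$, as our reference.

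We now apply these bounds to the loop results of Ref.~\cite{QWC}. At the two ends of their cutoff window, $(\B_\rho,\B_\omega)=(0.67,1.14)\times10^{-4}$ and $(2.27,3.77)\times10^{-4}$. Equation~\eqref{Eq:triangle} then requires
\begin{equation}
|C|\ge7.9\times10^{-3}\quad\mbox{and}\quad|C|\ge14.4\times10^{-3},
\end{equation}
respectively. These values need $K\ge29$ and $K\ge95$, whereas the estimates in Appendix~\ref{App:K} stay below 10. Independently, they need $|r|\ge3.0$ and $|r|\ge5.5$, which no $\Phi_\V$ of fixed sign can provide.

Changing the cutoff does not remove the conflict. For $1\le\alpha_\Lambda\le4$ and all three form factors studied in Ref.~\cite{QWC}, the loops give $R_{12}\le0.68$ and $\B_\rho/\B_\phi\ge7.27$. With these ratios, Eq.~\eqref{Eq:main} implies
\begin{eqnarray}
\B_\omega&\le&\frac{|C|^2}{(1-\sqrt{0.68}/3)^2}\le4.2K\times10^{-6},\nonumber\\
\B_\phi&\le&\frac{0.68}{7.27}\,\B_\omega\le3.9K\times10^{-7}.
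\end{eqnarray}
Loops small enough to obey the sum rule thus fall short of the central value in Eq.~\eqref{Eq:phiexp} by a factor of at least $23/K$.

The $\chi_{c1}$ data do not call for a large charm amplitude either. For $\B(\chi_{c1}\to\gamma\rho^0)=2.16\times10^{-4}$, $\B(\chi_{c1}\to\gamma\omega)=6.8\times10^{-5}$ and $\Gamma_{\chi_{c1}}=0.84$~MeV~\cite{PDG}, Eq.~\eqref{Eq:triangle} requires only $\Gamma_c(\chi_{c1}\to\gamma\omega)\ge9$~eV. The loop results for the $\eta_c$ require at least $1.9$~keV. Moreover, about $84\%$ of $\chi_{c1}\to\gamma\rho^0$ has a longitudinal $\rho^0$~\cite{KV}, a polarization forbidden in $\eta_c$ decay. A cutoff shift fitted to the former need not apply to the latter.

\subsection{Branching fractions of $\eta_c\to\gamma\V$}
\label{Sec:BR}

Let $|C|\le c$ denote any of the above bounds, and set $A=\sqrt{\B_\phi/2\kappa}$. The central value is $A=2.32\times10^{-3}$. We choose the overall phase so that $a_\phi=-\sqrt2A$. Eliminating $L$ from Eq.~\eqref{Eq:flavor} gives
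\begin{equation}
a_\rho=\frac3\xi\Big(A+\frac C2\Big),\quad a_\omega=\frac1\xi\Big[A+\Big(\xi+\frac12\Big)C\Big].
\end{equation}
For every phase of $C$, it follows that
\begin{eqnarray}
\big|\xi\sqrt{\B_\rho}-3A\big|&\le&\tfrac32\,c,\nonumber\\
\big|\xi\sqrt{\B_\omega}-A\big|&\le&\big(\xi+\tfrac12\big)c .
\label{Eq:ranges}
\end{eqnarray}

The ratio $a_\omega/a_\rho$ is a fractional linear function of $C$ with real coefficients. For $c<2A$ it maps the disk $|C|\le c$ onto a disk centered on the real axis. Its modulus is therefore largest at $C=c$ or $C=-c$, and
\begin{equation}
R_{12}\ge9\min_\pm\left[\frac{2A\pm c}{2A\pm(2\xi+1)c}\right]^2 .
\label{Eq:R12}
\end{equation}
If $(2\xi+1)c<2A$, the image disk excludes the origin, and the other sign gives an upper limit on $R_{12}$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.4}
\caption{Allowed ranges for $\xi=1$ and the central value of $\B_\phi$. The bound $c$ is in units of $10^{-3}$ and the branching fractions are in units of $10^{-5}$.}
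\label{Tab:res}
\begin{tabular}{lcccc}
\toprule
Bound & $c$ & $\B_\rho$ & $\B_\omega$ & $R_{12}$\\
\midrule
$C=0$ & $0$ & $4.8$ & $0.54$ & $9$\\
Eq.~\eqref{Eq:main2}, $r=1/4$ & $0.66$ & $3.6\sim6.3$ & $0.18\sim1.1$ & $5.8\sim20$\\
Eq.~\eqref{Eq:main}, $K=1$ & $1.48$ & $2.2\sim8.4$ & $\le2.1$ & $\ge4.1$\\
Eq.~\eqref{Eq:main2}, $r=1$ & $2.63$ & $0.9\sim12$ & $\le3.9$ & $\ge3.0$\\
Eq.~\eqref{Eq:main}, $K=10$ & $4.67$ & $\le20$ & $\le8.7$ & --\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{Tab:res} lists the results. With the reference bound,
\begin{eqnarray}
\B(\eta_c\to\gamma\rho^0)&=&(2.2\sim8.4)\times10^{-5},\nonumber\\
\B(\eta_c\to\gamma\omega)&\le&2.1\times10^{-5},\nonumber\\
R_{12}&\ge&4 .
\label{Eq:final}
\end{eqnarray}
The limit on $\gamma\omega$ is $5\sim18$ times below the loop prediction. It stays below that prediction even in the last row of the table, where the exclusive bound is discarded and the sum rule is relaxed tenfold.

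To test the dependence on the inputs, we let $\B_\phi$ vary over its error and $\xi$ over $0.8\sim1.2$, and take the worst combination. The reference bound then gives $\B_\omega\le3.3\times10^{-5}$ and $R_{12}\ge3.1$. The range of $\B_\rho$ widens to $(0.8\sim16)\times10^{-5}$. The ordering of the two channels is thus stable, while the absolute $\gamma\rho^0$ rate is less well determined. The $\gamma\rho^0$ value of Ref.~\cite{QWC}, taken alone, is not excluded.

Vector meson dominance offers a rough check that does not use Eq.~\eqref{Eq:phiexp}. Converting either meson in $\eta_c\to\V\V$ into a photon gives
\begin{equation}
\B_\V\approx\frac{6\,\Gamma(\V\to e^+e^-)}{\alpha\,m_\V}\,\frac{x_\V^3\,\B(\eta_c\to\V\V)}{(1-4m_\V^2/M^2)^{3/2}} .
\end{equation}
For $\rho^0$, $\omega$ and $\phi$ we use the leptonic widths $7.04$, $0.64$ and $1.27$~keV, and $\B(\eta_c\to\V\V)=(6,\,2.7,\,1.8)\times10^{-3}$~\cite{PDG}. The first entry is one third of the total $\rho\rho$ rate. The results are $\B_\V\approx(5.8,\,0.24,\,0.33)\times10^{-5}$. This is only an estimate, as its $\gamma\phi$ value shows, but it agrees with Eq.~\eqref{Eq:final}.

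A sample of $10^{10}$ $J/\psi$ decays contains about $2.3\times10^8$ $\eta_c$ mesons. Before efficiencies, Eq.~\eqref{Eq:final} corresponds to $(0.5\sim1.9)\times10^4$ decays to $\gamma\rho^0$ and fewer than $5\times10^3$ to $\gamma\omega$. The loop model predicts more than $2.6\times10^4$ of the latter.

\section{Summary}
\label{Sec:sum}

In the SU(3) limit the three decays $\eta_c\to\gamma\V$ depend on two amplitudes. We have bounded the one due to the charm current, once by an inclusive sum rule normalized to $J/\psi\to ggg$ and once by an exclusive relation to $\chi_{c2}$ decays. Neither bound contains a cutoff or a fitted parameter. The meson-loop prediction violates both by a wide margin.

Combined with the observed $\gamma\phi$ mode, the bounds make $\gamma\rho^0$ the dominant channel, near $5\times10^{-5}$, and limit $\gamma\omega$ to about $2\times10^{-5}$. They are leading-order results and not inequalities valid to all orders. A next-to-leading-order calculation of $K$ and a better measurement of $\gamma\phi$ would sharpen them. A measurement of $R_{12}$, in which $\B(J/\psi\to\gamma\eta_c)$ cancels, would distinguish our result from the loop value of $0.6$.

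\appendix

\section{Amplitudes for photon emission from the charm quark}
\label{App:amp}

At leading power we set $P=p+q$, with $p^2=q^2=0$ and $P^2=4m_c^2$, where $q$ is the photon momentum and $\bm p$ lies along the $z$ axis. In light-cone gauge the collinear gluons form a transverse field that depends only on $\varphi=p\cdot x$. The $\eta_c$ and $\chi_{c2}$ are both $C$ even, so the cubic term has the color factor $d^{abc}/4$ by the argument of Sec.~\ref{Sec:SR}. We may therefore work in an Abelian field $a^\mu(\varphi)=(0,\bm a,0)$, which includes the coupling, and restore color at the end.

The Dirac equation in this field is solved by the Volkov functions~\cite{Volkov}. For the incoming quark and antiquark they are
\begin{eqnarray}
\psi&=&\Big(1+\frac{\slashed p\slashed a}{2p\cdot k_1}\Big)u(k_1)\,e^{-ik_1\cdot x-iS_1},\nonumber\\
\bar\psi&=&\bar v(k_2)\Big(1-\frac{\slashed a\slashed p}{2p\cdot k_2}\Big)e^{-ik_2\cdot x-iS_2},\nonumber\\
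S_{1,2}&=&\int^\varphi\!d\varphi'\,\frac{\pm2a\cdot k_{1,2}-a^2}{2p\cdot k_{1,2}} .
\end{eqnarray}
With adiabatic switching, each mode $e^{iu\varphi}$ integrates to $e^{iu\varphi}/(iu)$.

Let $k_{1,2}=P/2\pm l$. For the $\eta_c$ we need $l=0$. The $\chi_{c2}$ with $J_z=\pm2$ has $L_z=S_z=\pm1$, so we need the term linear in a transverse $l$. In both cases $p\cdot k_{1,2}=m_c^2$, and
\begin{equation}
S_1+S_2=\frac1{m_c^2}\int^\varphi\!d\varphi'\,(\bm a^2-2\bm a\cdot\bm l).
\label{Eq:phase}
\end{equation}

The amplitude is proportional to $\int d^4x\,e^{iq\cdot x}\bar\psi\slashed\epsilon\psi$, where $\epsilon$ is the conjugated transverse photon polarization. Since $\slashed p\slashed\epsilon\slashed p=0$, it is the coefficient of $e^{i\varphi}$ in
\begin{equation}
\bar v\Big[\slashed\epsilon-\frac{\bm\epsilon\times\bm a}{m_c^2}\,\slashed p\gamma^1\gamma^2\Big]u\;e^{-i(S_1+S_2)},
\end{equation}
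where $\bm\epsilon\times\bm a=\epsilon^1a^2-\epsilon^2a^1$.

Between Pauli spinors, the first term reduces to $\bm\sigma\cdot\bm\epsilon$ up to $O(l^2)$ and annihilates only spin triplets. The matrix $\slashed p\gamma^1\gamma^2$ is invariant under rotations about $z$ and annihilates only states with $J_z=0$. At $l=0$ it reduces to a multiple of the unit spin matrix. The $\eta_c$ thus decays through the second term. The $\chi_{c2}(\pm2)$ decays through the first, with its factor of $\bm l$ supplied by Eq.~\eqref{Eq:phase}. Denoting the $\chi_{c2}$ polarization tensor by $t^{ij}$, we get
\begin{eqnarray}
\mathcal M_\eta&=&N_\eta\,\big[(\bm\epsilon\times\bm a)\,W\big]_1,\nonumber\\
\mathcal M_\chi&=&N_\chi\,\epsilon^it^{ij}\Big[W\,i\!\int^\varphi\!d\varphi'\,a^j\Big]_1,\nonumber\\
W&=&\exp\Big(-\frac i{m_c^2}\int^\varphi\!d\varphi'\,\bm a^2\Big).
\label{Eq:master}
\end{eqnarray}
Here $[\,\cdots]_1$ is the coefficient of $e^{i\varphi}$, and the constants $N_{\eta,\chi}$ contain the wave functions.

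The linear term, with $\bm a=eQ_c\,\bm\epsilon'e^{i\varphi}$, describes a second photon:
\begin{equation}
\mathcal M_\eta^{\gamma\gamma}=eQ_cN_\eta\,\bm\epsilon\times\bm\epsilon',\quad
\mathcal M_\chi^{\gamma\gamma}=eQ_cN_\chi\,\epsilon^it^{ij}\epsilon'^j .
\label{Eq:gg}
\end{equation}
At this order $\chi_{c2}\to\gamma\gamma$ is known to proceed only through $J_z=\pm2$.

The cubic term requires a single matrix element. Rotations about $z$ and reflections fix its form,
\begin{eqnarray}
&&\frac{g_s^3d^{abc}}{4N_c}\langle\V(p,e)|A^{a,i}(\varphi)\,\bm A^b(\varphi')\cdot\bm A^c(\varphi')|0\rangle\nonumber\\
&&\qquad=e^{*i}\int_0^1du\,e^{iu\varphi+i(1-u)\varphi'}\,\Phi_\V(u),
\label{Eq:Phi}
\end{eqnarray}
where the color factor is taken relative to the two-photon amplitude.

In Eq.~\eqref{Eq:master}, the first-order term of $W$ gives a factor $-1/[m_c^2(1-u)]$. The integral of $a^j$ in $\mathcal M_\chi$ gives a further factor $1/u$. The $\gamma\V$ amplitudes therefore follow from Eq.~\eqref{Eq:gg} by the replacement
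\begin{equation}
eQ_c\,\bm\epsilon'\ \to\ -\,\bm e^*\,I_{\eta,\chi}/m_c^2 ,
\end{equation}
with $I_{\eta,\chi}$ as in Eq.~\eqref{Eq:I}. Squaring, and removing the factor $1/2$ for identical photons, yields Eq.~\eqref{Eq:fac}. As a check, the kernel $1/[u(1-u)]$ agrees with the three-gluon term of the helicity-two amplitude in Eq.~(56) of Ref.~\cite{KV}.

Three field strengths of conformal spin $3/2$ have the asymptotic distribution $(u_1u_2u_3)^2$~\cite{BJ}. Passing to potentials divides this by $u_1u_2u_3$. Integrating over $u_2$ at fixed $u_1=u$ then gives $\Phi_\V\propto u(1-u)^3$, for which both integrals in Eq.~\eqref{Eq:I} converge.

\section{Discussion of higher-order corrections}
\label{App:K}

The considerations in this appendix are estimates of the uncertainty. They do not amount to a calculation of $K$.

{\it Normalization.} We normalized Eq.~\eqref{Eq:sumrule} to $J/\psi\to ggg$ because it has the same power of $\alpha_s$ and the same color structure. One could instead use the leading-order widths $\Gamma(\eta_c\to\gamma\gamma)=3\alpha^2Q_c^4|R(0)|^2/m_c^2$ or $\Gamma_{\eta_c}=\frac23\alpha_s^2|R(0)|^2/m_c^2$. Equation~\eqref{Eq:widths} then gives
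\begin{equation}
\mathcal S=\frac{10c_4\alpha_s^3}{27\alpha Q_c^2}\,\B(\eta_c\to\gamma\gamma)\quad\mbox{or}\quad\mathcal S=\frac53c_4\,\alpha Q_c^2\,\alpha_s .
\end{equation}
For $\alpha_s=0.25\sim0.35$ these correspond to $K=2.0\sim5.4$ and $K=6.6\sim9.2$. This spread motivates the row $K=10$ in Table~\ref{Tab:res}.

{\it Color-octet states.} Through relative order $v^4$, the $\eta_c$ has octet components ${}^1P_1$, ${}^3S_1$ and ${}^1S_0$. By the charge-conjugation argument of Sec.~\ref{Sec:SR}, only the last can annihilate into $\gamma g$. Spin symmetry equates its matrix element to that of the octet ${}^3S_1$ component of the $J/\psi$, which annihilates into light quarks.

The coefficients ${\rm Im}f_{\gamma\gamma}=\pi Q_c^4\alpha^2$ and ${\rm Im}f_{ee}=\pi Q_c^2\alpha^2/3$ of Ref.~\cite{BBL} become $2\pi Q_c^2\alpha\alpha_s$ for $\gamma g$ and $\pi\alpha_s^2/2$ for three flavors of $q\bar q$. Their ratio is $4\alpha Q_c^2/\alpha_s$, and the photon has $x=1$. If the $q\bar q$ channel supplies a fraction $f_8$ of the direct hadronic $J/\psi$ width, then
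\begin{equation}
K=1-f_8+\frac{2c_3}{c_4}\frac{f_8}{\alpha_s}=1-f_8+8.85\,\frac{f_8}{\alpha_s}.
\end{equation}
For $\alpha_s\ge0.25$, reaching $K=29$ requires $f_8>0.8$. The same channel lowers the direct-photon ratio $\Gamma(J/\psi\to\gamma gg)/\Gamma(J/\psi\to ggg)$ to $16\alpha(1-f_8)/(5\alpha_s)$, which would then be below $0.02$. The measured ratio is $0.137\pm0.017$~\cite{CLEO}, and it favors no positive $f_8$. Small octet matrix elements were also inferred from $\Upsilon$ decays in Ref.~\cite{MP}.

{\it Flavor mixing.} A departure from ideal $\omega$--$\phi$ mixing by an angle $\delta\approx3^\circ$ changes the coefficient $1/3$ in Eq.~\eqref{Eq:triangle} by $\sqrt2\,\delta/3\approx0.025$. If the coefficient is raised to $0.4$, to allow for $\rho$--$\omega$ mixing as well, the loop results still require $|C|\ge7.4\times10^{-3}$. Dropping the $\phi$ term from Eq.~\eqref{Eq:pos} changes $1.48$ to $1.75$ in Eq.~\eqref{Eq:main}. Neither modification removes the conflict.

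\end{document}
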